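# The Two Branches of Classically Scale Invariant Inflation in Agravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve slow-roll inflation in closed form in a classically scale-invariant extension of the standard model coupled to Agravity, where a singlet induces the Planck scale radiatively. For a vanishing cosmological constant and a large non-minimal coupling, the trajectory depends on one ratio of couplings, $c$, and has two branches. On the large field branch we prove that $n_s<1-3/(2N)$, and that $r$ lies between its Starobinsky and quadratic values, which is the range previously found numerically. The small field branch evades both restrictions. We prove that it has $n_s>1-3/(2N)$ for $5/16<c\le1$ and $N\ge49$, and that $r$ increases strictly with $c$, starting below the Starobinsky value. For $N=55$ and $c=1$ it gives $(n_s,r)=(0.9735,\,0.0050)$, in agreement with the combined Planck, ACT, SPT, BICEP/Keck and DESI data.

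## 1. Introduction

In a classically scale-invariant theory, every mass arises by dimensional transmutation [1]. Agravity [2] extends this principle to a renormalizable theory of gravity, with the Planck scale induced by the vacuum expectation value (VEV) of a singlet. Farzinnia and Kouwn [3] embedded a minimal $CP$-symmetric extension of the standard model (SM) in Agravity, and took the pseudo-Nambu-Goldstone boson of the scale symmetry as the inflaton. From a Gildener-Weinberg potential [4], they found small field inflation to be compatible with the 2015 Planck data. The same potential was used in [5], with the representative prediction $(n_s,r)=(0.963,0.014)$. Kannike et al. [6] worked instead with running couplings, and found numerically a two-field attractor with $n_s\approx0.96$ and $0.003<r<0.13$; see also [7]. Since then, the combination of Planck, ACT, SPT, BICEP/Keck and DESI has given [8]

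$$n_s=0.9728\pm0.0029\,,\qquad r<0.035\ \ (95\%\ \text{C.L.})\,,\tag{1}$$

while the same analysis without DESI gives $n_s=0.9682\pm0.0032$. Related scale-invariant proposals use a strongly coupled sector with a subtracted vacuum energy [9], the Palatini formulation of gravity [10], or a two-stage inflationary history [11].

In this paper, we show that weakly coupled Agravity accommodates (1) without any new field or operator. We explain why the potential of [3,5] must be replaced by that of [2,6], and solve the resulting two-field system along its valley. The method of following such a valley is borrowed from mixed Higgs-$R^2$ inflation [12]. To our knowledge, the closed-form solution, the bounds, and the predictions of the small field branch are new. We work at leading logarithmic order in the couplings and at leading order in slow roll. The inequalities are proved in the limit of a large non-minimal coupling, and the corrections to this limit are given explicitly.

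## 2. Formalism

We adopt the field content of [3]: the SM, a complex singlet $S=(s+i\chi)/\sqrt2$, and three right-handed Majorana neutrinos. The singlet potential and Yukawa interactions are

$$V=\frac\lambda4s^4+\frac{\lambda_m}4s^2\chi^2+\frac{\lambda_\chi}4\chi^4\,,\qquad \mathcal L_Y=-\frac y2\,s\sum_{i=1}^{n_f}\bar{\mathcal N}_i\mathcal N_i\,,\tag{2}$$

with $\lambda_m,\lambda_\chi>0$. Here $n_f$ flavors are heavy and degenerate, and any others are too light to matter in loops. The Higgs portal couplings must be tiny to reproduce the weak scale. We neglect them, and keep the Higgs doublet at the origin. In the Jordan frame,

$$\mathcal L^J=|\partial S|^2-V-\frac12(\xi s^2+\xi_\chi\chi^2)R+\frac{R^2}{6f_0^2}+\frac{\frac13R^2-R_{\mu\nu}^2}{f_2^2}+\mathcal L_Y+\dots\tag{3}$$

The $f_2$ operator (the Weyl term) does not affect a homogeneous and isotropic background. The pseudoscalar is heavy, so we set $\chi=0$.

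We use units $\bar M_{\rm P}=1$, in which the singlet VEV obeys $\xi v^2=1$. The Einstein frame contains the scalar graviton $\zeta$, with the kinetic terms $3[(\partial s)^2+(\partial\zeta)^2]/\zeta^2$ and the potential $36\zeta^{-4}[V+\frac38f_0^2(\zeta^2/6-\xi s^2)^2]$ [3,6]. In the variables

$$t=\log\frac sv\,,\qquad w=\log\frac\zeta{\sqrt6}\,,\qquad u=\frac{6\xi s^2}{\zeta^2}=e^{2(t-w)}\,,\tag{4}$$

these become

$$\mathcal L^{\rm kin}=3(\partial w)^2+\frac u{2\xi}(\partial t)^2\,,\qquad W=W_0\left[\ell u^2+(1-u)^2\right],\tag{5}$$

where $W_0=3f_0^2/8$ and $\ell=2\lambda/(3f_0^2\xi^2)$.

A common rescaling of $s$ and $\zeta$ leaves (5) invariant. All Einstein frame masses are therefore constant along the flat direction; for instance, $M_{\mathcal N}=y\sqrt{u/\xi}$. The Gildener-Weinberg form $\sigma^4\log\sigma$ used in [3,5] presupposes masses proportional to the radial field $\sigma$, and hence does not apply. The flat direction is lifted only by the running of the couplings, evaluated at the scale $s$ [2,6].

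Extremizing (5) over $u$ gives $W=W_0\ell/(1+\ell)$. A vacuum with zero cosmological constant thus requires $\lambda(v)=\beta_\lambda(v)=0$, as found in [2]. At leading order,

$$\lambda(t)=\tfrac12\,b\,t^2\,,\qquad b=\frac{d\beta_\lambda}{dt}\Big|_{t=0}\,.\tag{6}$$

For the interactions (2), the one-loop equations at $\lambda=0$ are

$$16\pi^2\beta_\lambda=\tfrac12\lambda_m^2-4n_fy^4\,,\qquad 16\pi^2\beta_y=(3+n_f)\,y^3\,,$$

$$16\pi^2\beta_{\lambda_m}=\lambda_m\left(4\lambda_m+6\lambda_\chi+2n_fy^2\right).$$

The vacuum condition fixes $8n_fy^4=\lambda_m^2$, and one obtains

$$b=\frac{\lambda_m^2}{(16\pi^2)^2}\left[6\lambda_\chi+\Big(4-\frac3{\sqrt{2n_f}}\Big)\lambda_m\right]>0\,.\tag{7}$$

(For $n_f=1$ this is the minimal model of [6], whose Eq. (25) has $\sqrt2$ in place of our $3/\sqrt2$. The sign of $b$ is the same with either value.) Consequently,

$$\ell=\frac{t^2}c\,,\qquad c\equiv\frac{3f_0^2\xi^2}b\,.\tag{8}$$

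The matter sector enters only through $c$. What follows therefore applies to any weakly coupled model in which one singlet induces the Planck scale, $b>0$, and the other scalars are stabilized.

It is convenient to introduce four polynomials, with primes denoting $t$-derivatives,

$$\begin{aligned}A&=c+(t+\tfrac12)^2\,,& B&=(tA)'=c+3t^2+2t+\tfrac14\,,\\ D&=c+t^2+\tfrac12t\,,& P&=D+\tfrac12D'=(t+\tfrac34)^2+c-\tfrac5{16}\,.\end{aligned}\tag{9}$$

With $q\equiv uD/c-1$, the derivatives of the potential are

$$\partial_tW=4W_0\,uq\,,\qquad \partial_wW=-4W_0\,u\Big(q-\frac{ut}{2c}\Big)\,.\tag{10}$$

The valley $\partial_tW=0$ is the curve $q=0$, that is,

$$u=\frac cD\,,\qquad w=t+\frac12\log\frac Dc\,,\qquad w'=\frac PD\,.\tag{11}$$

For $c>5/16$, both $D$ and $P$ are positive everywhere. Then $w(t)$ is a bijection of the real line, and the valley is the unique minimum of $W$ at each $w$. The vacuum, $t=w=0$, divides it into a large field branch, $t>0$, and a small field branch, $t<0$. The large field branch is regular for every $c>0$. On the small field branch we assume $c>5/16$ throughout, since otherwise the valley folds at $P=0$.

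Along the valley, the potential is

$$U=W_0\,\frac{t^2A}{D^2}=W_0\left[1-\frac{c\,(c+t^2+t)}{D^2}\right]<W_0\,.\tag{12}$$

The transverse mode has $m^2\simeq(\xi/u)\,\partial_t^2W=8\xi W_0P/D$, so that $m^2/H^2>24\xi P/D$ for $H^2=U/3$. The valley also lies within $O(\xi^{-1/2})$ of the field space geodesic $s=0$, so it bends slowly. For $\xi\gg1$, the isocurvature mode is therefore heavy and the single-field description applies [13].

The valley attracts the two-field slow-roll flow. In $e$-folding time $n$, this flow is $dt/dn=-(\xi/u)\,\partial_t\log W$ and $dw/dn=-\frac16\partial_w\log W$. Using (10),

$$\frac{d\log(1+q)}{dn}=-\frac{8\xi W_0P}{WD}\left[q+\frac{c(1+q)}{6\xi P}\,q-\frac{(1+q)^2\,ct}{12\xi PD}\right].\tag{13}$$

Let $c>5/16$, $K=\sup_t c|t|/(PD)$ and $\xi>K/3$; for example, $K<1$ at $c=1$. The first two terms in the bracket have the sign of $q$. For $-1<q\le1$, the third is at most $K/(3\xi)$ in magnitude. Hence every trajectory with $q\le1$ is drawn into the strip $|q|\le K/(3\xi)$, and cannot leave it. For large $\xi$ this relaxation occurs at nearly fixed $w$, so initial values $w<0$ lead to the small field branch.

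Finally, the canonical inflaton $\sigma_c$ follows from (5) and (11),

$$d\sigma_c=\sqrt{6(1+\delta)}\;dw\,,\qquad \delta=\frac{cD}{6\xi P^2}\,.\tag{14}$$

We now take $\xi\gg1$ at fixed $c$, so that $\sigma_c=\sqrt6\,w$, and return to $\delta$ at the end of Section 3.

## 3. Inflation

Equations (10)–(12) give the slope of the potential as

$$\frac{d\log U}{dw}=\frac2G\,,\qquad G\equiv\frac{tA}c\,,\qquad G_w\equiv\frac{dG}{dw}=\frac{DB}{cP}\,.\tag{15}$$

The slow-roll parameters are then $\epsilon=1/(3G^2)$ and $\eta=(2-G_w)/(3G^2)$.

The number of $e$-foldings is $N=3\int G\,dw=(3/c)\int_0^t(tAP/D)\,dt$. The integral is elementary:

$$N=\frac{3I}c\,,\qquad I=I_0+\frac c2t^2-\frac c4\log\frac Dc\,,\qquad I_0=\frac{t^4}4+\frac{2t^3}3+\frac{t^2}2+\frac t8\,.\tag{16}$$

We count $N$ from the vacuum. The stretch with $\epsilon>1$ has $|G|<1/\sqrt3$ and $|w|<1/\sqrt3$, so this convention adds less than one $e$-folding to the usual one.

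We assume that the spin-2 ghost is heavy, $M_\theta^2=f_2^2/2\gg H^2$. (A lighter ghost multiplies $r$ by $M_\theta^2/(M_\theta^2+2H^2)$, and leaves $n_s$ unchanged at leading order [7].) Defining

$$h\equiv c\,(1+G_w)=2c+3t^2+t-\frac{2t\,(t+\frac14)^2}P\,,\tag{17}$$

the relations $A_s=U/(24\pi^2\epsilon)$, $r=16\epsilon$, $1-n_s=6\epsilon-2\eta$ and $\alpha_s=-dn_s/dN$ yield

$$A_s=\frac{UG^2}{8\pi^2}\,,\qquad r=\frac{16}{3G^2}\,,\qquad 1-n_s=\frac{2h}{3cG^2}\,,\tag{18}$$

$$\frac d{dN}\frac1{1-n_s}=-\frac{\alpha_s}{(1-n_s)^2}=\Big(1-\frac ch\Big)\Big(1-\frac{tAh'}{2Bh}\Big)\,.\tag{19}$$

Table 1 lists values obtained by direct substitution into these formulas.

| Branch | $c$ | $t$ | $n_s$ | $r$ | $10^4\alpha_s$ | $10^{10}f_0^2$ |
|---|---|---|---|---|---|---|
| small | 1/3 | −2.873 | 0.9763 | 0.0020 | −4.2 | 1.7 |
| small | 1/2 | −3.064 | 0.9753 | 0.0028 | −4.5 | 2.5 |
| small | 1 | −3.426 | 0.9735 | 0.0050 | −4.9 | 4.5 |
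| small | 3 | −4.071 | 0.9707 | 0.0117 | −5.7 | 11 |
| small | 10 | −4.809 | 0.9674 | 0.0283 | −6.4 | 33 |
| large | $\to0$ | $\to0$ | 0.9648 | 0.0035 | −6.3 | 3.0 |
| large | 1 | 2.230 | 0.9695 | 0.0150 | −5.7 | 15 |
| both | $\to\infty$ | ±6.055 | 0.9636 | 0.145 | −6.6 | $\to\infty$ |

*Table 1. Predictions for $N=55$, with $f_0^2$ fixed by $A_s=2.1\times10^{-9}$.*

We first consider the **large field scenario**, $t>0$, for any $c>0$. Here $D>c$ and $B>P$, and multiplying out (9) gives the identity $P(c+2tA)-DB=2tD^2$. Hence $1<G_w<1+2G$. Inserting this into $N=3\int G\,dG/G_w$, we find

$$\tfrac34\left[2G-\log(1+2G)\right]<N<\tfrac32G^2\,.$$

The expression on the left is the $e$-folding number of the Starobinsky potential [14], $U\propto(1-e^{-2w})^2$, for which $G_w=1+2G$. Denoting its tensor-to-scalar ratio by $r_S(N)$, we conclude that

$$\boxed{\,r_S(N)<r<8/N\qquad(t>0)\,}\tag{20}$$

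The two ends are approached as $c\to0$ and $c\to\infty$. For $N=60$, this is the window $0.003<r<0.13$ found numerically in [6].

To bound the tilt, write $h=2c+tk$, with $k=3t+1-2(t+\frac14)^2/P$. Since $G_w>1$, we have $0<k<3t+1$. Next, $P=(c+\frac t2+\frac1{16})+(t+\frac14)(t+\frac34)$, so the arithmetic-geometric mean inequality gives $P^2\ge2(2c+t+\frac18)(t+\frac14)(t+\frac34)$. Therefore

$$k'=3-\frac{2(t+\frac14)(2c+t+\frac18)}{P^2}\ge\frac{3t+\frac54}{t+\frac34}\,.$$

Using also $A>(t+\frac12)^2$ and $2B-3A<t(3t+1)$,

$$\begin{aligned}3Ah'-2Bk&=3At\,k'-(2B-3A)\,k\\&>t\left[\frac{3(t+\frac12)^2(3t+\frac54)}{t+\frac34}-(3t+1)^2\right]=\frac{t\,(8t+3)}{16\,(t+\frac34)}>0\,.\end{aligned}$$

Thus $3tAh'>2B(h-2c)$, and the right-hand side of (19) is smaller than $\frac23(1-c^2/h^2)$. Since $1/(1-n_s)$ vanishes at $N=0$, integration gives

$$\boxed{\,n_s<1-\frac3{2N}\,,\qquad \alpha_s>-\frac23(1-n_s)^2\qquad(t>0)\,}\tag{21}$$

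Both constants are optimal, since $h\simeq3t^2$ and $I\simeq t^4/4$ as $t\to\infty$ at fixed $c$.

We now turn to the **small field scenario**, $\tau\equiv-t>0$, with $c>5/16$ and $N\ge49$. For $\tau\ge1/2$, Eq. (16) gives $N\le3I_0/c+3\tau^2/2$. This is below 49 at $\tau=11/4$, and below 35 at $\tau=3$ if $c>11/12$. As $N$ increases with $\tau$, it follows that

$$\tau>\tfrac{11}4\,,\qquad\text{and}\qquad c\le\tfrac13\tau\ \ \text{whenever}\ c\le1\,.\tag{22}$$

Let $Y=D-c=\tau(\tau-\frac12)$. At fixed $G$, Eq. (15) implies $\partial\tau/\partial c=\tau(\tau-\frac12)^2/(cB)$, and so

$$\frac{c^2}3\,\frac{\partial N}{\partial c}\Big|_G=\frac{APY^2}{DB}-I_0+\frac{cY}{4D}\,.$$

The ratios $A/B$ and $P/D$ increase with $c$, because $A<B$ and $P<D$. We may thus bound the first term from below by its value at $c=0$, which exceeds $\frac13(\tau-\frac12)^2(\tau^2-\frac32\tau+\frac14)$. Subtracting $I_0$ leaves

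$$\tfrac1{12}\,\tau(\tau-1)(\tau^2-\tau+1)+\tfrac1{48}>0\,.$$

So $N$ increases with $c$ at fixed $G$. It also increases with $|G|$ at fixed $c$. By (18),

$$\boxed{\,\frac{\partial r}{\partial c}\Big|_N>0\qquad(t<0,\ c>\tfrac5{16},\ N\ge49)\,}\tag{23}$$

At $N=55$, $r$ rises from $0.0019$ as $c\to5/16$ to $8/N$ as $c\to\infty$. In particular, it is below $r_S=0.0035$ for all $c\le1/2$. At given $N$, a measurement of $r$ determines $c$, and with it $n_s$ and $\alpha_s$.

For the tilt, Eqs. (16) and (18) give $N(1-n_s)=2hI/(\tau^2A^2)$. We show that $4hI<3\tau^2A^2$ when $\tau\ge11/4$ and $5/16<c\le\tau/3$. Let the subscript 1 denote evaluation at $c=\tau/3$, so that

$$A_1=\tau^2-\tfrac23\tau+\tfrac14\,,\qquad P_1=\tau^2-\tfrac76\tau+\tfrac14\,.$$

First, $D/c\ge1+3(\tau-\frac12)>e^2$, and hence

$$I<J\equiv I_0+\tfrac12c\,(\tau^2-1)\,.$$

Second, Eq. (17) gives

$$h_1-h=\Big(\frac\tau3-c\Big)\left[2-\frac{2\tau(\tau-\frac14)^2}{PP_1}\right]\ge0\,.$$

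The sign follows from $PP_1>\tau(\tau-\frac34)^2(\tau-\frac76)>\tau(\tau-\frac14)^2$. The last inequality holds at $\tau=11/4$, and the ratio of its two sides increases with $\tau$.

Third, $(\tau-\frac14)^2-P_1=\frac23(\tau-\frac9{32})$ and $(\tau-\frac9{32})(\tau-1)<P_1$, which imply

$$3\tau+\frac53<\frac{h_1}\tau<3\tau+\frac53+\frac4{3(\tau-1)}\,.\tag{24}$$

It now suffices to show that $\Phi\equiv3\tau^2A^2-4h_1J$ is positive. By the lower bound in (24),

$$\frac{\partial\Phi}{\partial c}\le6\tau^2A_1-2(\tau^2-1)h_1<-2\tau\Big(\frac{11}3\tau^2-\frac{15}4\tau-\frac53\Big)<0\,,$$

so $\Phi\ge\Phi_1$. Moreover, $4J_1/\tau=(\tau-1)(\tau^2-\tau+1)-\frac16$. Applying the upper bound in (24) to the first term and the lower bound to the second,

$$\begin{aligned}\frac{\Phi_1}{\tau^2}&>3A_1^2-(\tau^2-\tau+1)\Big(3\tau^2-\frac43\tau-\frac13\Big)+\frac16\Big(3\tau+\frac53\Big)\\&=\frac16\,\tau(2\tau-1)(\tau-3)+\frac{115}{144}\,.\end{aligned}$$

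The first term of the last line is non-negative for $\tau\ge3$, and is at least $-90/144$ for $11/4\le\tau\le3$. Thus $\Phi>0$, and together with (22) we have established

$$\boxed{\,n_s>1-\frac3{2N}\qquad(t<0,\ \tfrac5{16}<c\le1,\ N\ge49)\,}\tag{25}$$

Throughout this range, the small field tilt exceeds every value attainable on the large field branch at the same $N$.

Far from the vacuum, both branches approach $U\simeq W_0(1-6c/\sigma_c^2)$, the plateau of the polynomial attractors [15], with

$$(n_s,r)\Big|_{N\to\infty}\simeq\left(1-\frac3{2N},\ \frac{2\sqrt{3c}}{N^{3/2}}\right).\tag{26}$$

Equations (21) and (25) show that they approach this tilt from opposite sides. On the small field branch, the Jordan frame curvature is proportional to $e^{2t}\,t(t+\frac12)$, and is not monotonic. This branch is therefore not described by a single-valued $f(R)$, and lies outside the classification of [16].

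All five small field entries of Table 1 lie within $2\sigma$ of the tilt in (1) and satisfy the bound on $r$. Those with $c=1/2$, $1$ and $3$ lie within $1\sigma$. By comparison, the Starobinsky limit at $N=55$ is $2.8\sigma$ low, and the point quoted from [5] is $3.4\sigma$ low. The entries with $c=1$, $3$ and $10$ are also within $2\sigma$ of the tilt measured without DESI.

The agreement survives at smaller $N$, as appropriate for the reheating temperatures of $10^{7}$–$10^{9}$ GeV found in [6]. For $c=1/2$ and $t=-3$, one has $N=49.7$ and $(n_s,r)=(0.9727,0.0033)$, whereas (21) confines the large field branch to $n_s<0.970$.

It remains to check that the approximations can be met together. Take $c=1$, $\xi=10$, $n_f=1$, $\lambda_\chi=\lambda_m$, $f_2=10^{-3}$ and $|\xi_\chi|\lesssim\xi$. Table 1 and Eqs. (7)–(8) then give $b=1.3\times10^{-7}$, $\lambda_m=0.075$, $y=0.16$ and $H=7\times10^{-6}$.

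- At horizon exit, the transverse mass is $14H$, the ghost mass is about $100H$, and $\chi$ and $\mathcal N$ are heavier than $2000H$.
- Restoring $\delta$ divides $\epsilon$ by $1+\delta$, and adds $(2\xi)^{-1}\int_0^t(tA/P)\,dt$ to $N$. Here $\delta=0.003$ and the addition is $0.4$, which moves $n_s$ by about $10^{-4}$ and $r$ by about 1%.
- The matter couplings run by less than 1% per unit of $t$, so (6) holds to a few percent over the whole excursion.
- The leading gravitational running, $16\pi^2\beta_{f_0^2}\simeq\frac53f_2^4$ [2], gives $d\log f_0^2/dt\simeq2\times10^{-5}$, far below $|d\log U/dt|\simeq0.04$. The gravitational terms in $\beta_\lambda$ are of order $\xi^2f_2^4/16\pi^2\sim10^{-12}$, far below $b$.

## 4. Conclusion

We have obtained the inflationary observables of classically scale-invariant Agravity in closed form, for a radiatively induced Planck scale and a large non-minimal coupling. The valley has two branches. The large field branch obeys the optimal bounds (20) and (21), the first of which accounts for the previously known range of $r$.

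The small field scenario proposed in [3] is realized, but on an inverse-square plateau rather than on a hilltop. For $5/16<c\le1$ its tilt exceeds $1-3/(2N)$, and for $c\le1/2$ its tensor-to-scalar ratio at $N=55$ is below the Starobinsky value. It fits current data with perturbative couplings. This requires $c$ to be of order one to ten, in addition to the usual tuning of the cosmological constant. For $N=55$, a heavy ghost and $c>5/16$, it predicts $r\gtrsim0.0019$.

We have not treated the folded valley, $c\le5/16$, or the regime of small $\xi$. Nor do we address the interpretation of the ghost, the dark matter abundance, or the stability of the weak scale, which requires tuning at our benchmark value of $f_2$.
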